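\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}
\usepackage[margin=1in]{geometry}

\newenvironment{proof}
      {\medskip\noindent{\bf Proof.}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}

\title{Two short proofs for Ramsey numbers of degenerate graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ramsey number $r(H)$ is the smallest $N$ for which a monochromatic
copy of the graph $H$ appears in every red-blue coloring of the edges of
$K_N$. As a step towards the Burr-Erd\H{o}s conjecture, Fox and Sudakov
proved that $r(H)\le 2^{c_d\sqrt{\log\Delta}}\,n$ for all
$(d,\Delta)$-degenerate graphs $H$ with $n$ vertices. We give a short
proof of their theorem, which consists of one double count over
monochromatic cliques and one greedy embedding. We also show that a
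simple random embedding removes the dependence on $\Delta$. This yields a
self-contained proof, in about two pages, of Lee's theorem that
degenerate graphs have linear Ramsey numbers.
\end{abstract}

\section{Introduction}

The {\it Ramsey number} $r(H)$ of a graph $H$ is the smallest $N$ such
that, however the edges of $K_N$ are colored red and blue, one of the two
colors contains a copy of $H$. For complete graphs it grows
exponentially: Erd\H{o}s and Szekeres \cite{ErSz} proved that
$r(K_k)\le 4^k$, and Erd\H{o}s \cite{Er} that $r(K_k)>2^{k/2}$ for
$k\ge3$.

Sparse graphs behave very differently. Call a graph {\it $d$-degenerate}
if its vertices can be ordered so that each has at most $d$ earlier
neighbors. Burr and Erd\H{o}s \cite{BuEr} conjectured that, for fixed
$d$, the Ramsey numbers of such graphs are linear in the number $n$ of
vertices. Chv\'atal, R\"odl, Szemer\'edi, and Trotter \cite{ChRoSzTr}
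confirmed this for graphs of bounded degree, and Chen and Schelp
\cite{ChSc} for graphs of bounded arrangeability. In the general case,
Kostochka and R\"odl \cite{KoRo} obtained a quadratic bound, which
Kostochka and Sudakov \cite{KoSu} lowered to $n^{1+o(1)}$.

Fox and Sudakov \cite{FoSu} found a single estimate which covers all
these cases. They call a graph {\it $(d,\Delta)$-degenerate} if its
vertices have an ordering $v_1,\ldots,v_n$ in which, for every $h$,
\begin{enumerate}
\item $v_h$ has at most $d$ earlier neighbors, and
\item as $v$ ranges over the later neighbors of $v_h$, the set of
neighbors of $v$ in $\{v_1,\ldots,v_h\}$ takes at most $\Delta$ different
values.
\end{enumerate}

\begin{theorem}[Fox and Sudakov]\label{main}
For every $d\ge1$ there is $c_d$ such that, for all $\Delta\ge2$, an
$n$-vertex $(d,\Delta)$-degenerate graph $H$ has
$r(H)\le 2^{c_d\sqrt{\log\Delta}}\,n$. In particular, an $n$-vertex
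$d$-degenerate graph $H$ has $r(H)\le 2^{c_d\sqrt{\log n}}\,n$.
\end{theorem}

\noindent The second statement is the case $\Delta=n$ of the first. The
condition $\Delta\ge2$ is implicit in \cite{FoSu}, and is needed because
the triangle is $(2,1)$-degenerate.

The original proof applies dependent random choice repeatedly to build a
chain of vertex sets, refines these sets by a second random induction
which maintains five properties, and then embeds $H$ greedily. Theorem
\ref{main} also follows from the work of Lee \cite{Lee}, who settled the
Burr-Erd\H{o}s conjecture by a considerably longer argument. Very
recently, Dragani\'c and Sudakov \cite{DrSu} and Chen and Lin \cite{ChLi}
showed that the sets used in such embeddings can be obtained from a
single well-chosen monochromatic clique. In this way Chen and Lin proved
that $r(H)\le 2^{O(dq)}n$ if $H$ is $d$-degenerate and $q$-colorable (see
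also the concluding remarks of \cite{DrSu}). Their embedding follows Lee.
It cuts $H$ into logarithmically many layers, splits the host sets at
random to match, checks that moment estimates survive the splitting, and
then invokes Lee's embedding theorem.

Here we prove Theorem \ref{main} using only counting and the bound
$r(K_k)\le4^k$. We take the host sets of Chen and Lin, and observe that
everything we need from them is contained in one inequality, which has a
proof of a few lines. This inequality is in fact enough for the full
Burr-Erd\H{o}s conjecture. Our main new ingredient, Lemma \ref{random},
shows that one can simply embed the vertices at random in their
degeneracy order, with no layers and no splitting of the host sets. It
gives the following form of Lee's theorem, which implies Theorem
\ref{main} once more.

\begin{theorem}\label{linear}
Let $d\ge1$ and $q\ge2$. If $H$ is a $d$-degenerate $q$-colorable graph
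with $n$ vertices, then $r(H)\le 2^{10q^2d}\,n$.
\end{theorem}

Section \ref{secmain} contains the whole proof of Theorem \ref{main}. In
Section \ref{seclinear} we change its last step to obtain Theorem
\ref{linear}, and we end with some remarks on the constants. Logarithms
are to base $2$.

\section{Proof of Theorem \ref{main}}\label{secmain}

We prove a bound which also takes the chromatic number into account.

\begin{theorem}\label{general}
Let $d,\Delta\ge1$, $q\ge2$ and $t\ge2d$ be integers. If $H$ is a
$(d,\Delta)$-degenerate $q$-colorable graph with $n$ vertices, then
$$r(H)\le 2^{5q^2t}\Delta^{2d/t}\,n.$$
\end{theorem}

Since $d$-degenerate graphs are $(d+1)$-colorable, we may take $q=d+1$
and $t=2d\lceil\sqrt{\log\Delta}\,\rceil$. This gives Theorem \ref{main}
with $c_d=20d(d+1)^2+1$. For $0<\delta\le1$, the choice
$t=\lceil 2d/\delta\rceil$ gives
$r(H)\le2^{15q^2d/\delta}\Delta^{\delta}n$, and hence also the general
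bound $2^{cq3^qd/\delta}\Delta^{c\delta}n$ of \cite[Theorem 2.1]{FoSu}.

Let $V_1,\ldots,V_q$ be vertex subsets, not necessarily disjoint, of a
graph $G$. An {\it $i$-list} is a sequence $S$ of at most $d$ vertices of
$\bigcup_{j\ne i}V_j$. It may be empty or have repeated terms, and $|S|$
denotes its length. Its {\it candidate set} $C_i(S)$ consists of the
vertices of $V_i$ which are adjacent to every term of $S$. We write
$\sum_{i,S}$ for the sum over all $1\le i\le q$ and all $i$-lists $S$.

The first lemma finds sets for which small candidate sets are rare. The
construction and the double counting behind it come from
\cite[Lemma 2.1]{ChLi}. We take the exponent equal to the length of a
block, and we need neither a threshold for being small nor a separate
bound on the sizes of the $V_i$.

\begin{lemma}\label{host}
Let $q\ge2$, $t>d\ge1$ and $N\ge4^{qt}$ be integers. In every red-blue
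coloring of the edges of $K_N$, the graph $G$ of one of the colors has
vertex subsets $V_1,\ldots,V_q$ such that all candidate sets are nonempty
and
\begin{equation}\label{moment}
\sum_{i,S}N^{-|S|}\left(\frac{N}{|C_i(S)|}\right)^{t}\le M,
\end{equation}
where $M=4^{q^2t^2}$.
\end{lemma}

\begin{proof}
Put $k=qt\ge4$ and $R=4^k$. Any $R$ vertices contain a monochromatic
$K_k$, so by averaging there are at least
$\binom Nk/\binom Rk\ge(N/R)^k$ monochromatic copies of $K_k$. Let $G$ be
the graph of a color with at least half of them. Then $G$ has at least
$\frac{k!}{2}(N/R)^k\ge k(N/R)^k$ ordered $k$-cliques.

Cut each ordered $k$-clique $T$ of $G$ into consecutive blocks
$T_1,\ldots,T_q$ of length $t$, and let $V_i$ be the common neighborhood
of $T\setminus T_i$ in $G$. The vertices of $T_i$ lie in $V_i$ and are
adjacent to all of $V_j$ for each $j\ne i$. Hence
$$T_i\subset C_i(S)\quad\textrm{for every $i$-list $S$,}$$
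and in particular no candidate set is empty.

Fix $i$ and $0\le\ell\le d$, and sum $|C_i(S)|^{-t}$ over all pairs
$(T,S)$ in which $S$ is an $i$-list of length $\ell$ for the sets defined
by $T$. There are at most $N^{k-t+\ell}$ ways to choose $S$ and the
blocks other than $T_i$. Each such choice determines $C_i(S)$ and leaves
at most $|C_i(S)|^t$ possibilities for $T_i$, so it contributes at most
$1$. The sum is therefore at most $N^{k-t+\ell}$. Now multiply by
$N^{t-\ell}$ and add over the $q(d+1)\le k$ pairs $(i,\ell)$. We find
that the left side of (\ref{moment}), summed over all $T$, is at most
$kN^k$. So for some $T$ it is at most $R^k=M$.
\end{proof}

We use these sets as follows. Fix a proper coloring
$\chi:V(H)\to\{1,\ldots,q\}$, and define a map $f:V(H)\to V(G)$ one
vertex at a time, in the order given by the degeneracy of $H$. For a
vertex $v$ which is not yet mapped, let $S_v$ be the sequence of images
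of its mapped neighbors, in the order they were mapped. When the turn of
$v$ comes, we choose $f(v)\in C_{\chi(v)}(S_v)\subset V_{\chi(v)}$. Since
$\chi$ is proper, $S_v$ is always a $\chi(v)$-list. Any map built in this
way sends edges to edges, so it gives a copy of $H$ provided that it is
injective.

The next lemma achieves this by keeping all the lists good, as in
\cite{FoSu1,FoSu}. We define goodness by a recursion from which the
required properties can be read off.

\begin{lemma}\label{greedy}
Let $G$ be an $N$-vertex graph with vertex subsets $V_1,\ldots,V_q$ whose
candidate sets are nonempty and satisfy (\ref{moment}) for some $t>d$ and
$M\ge1$. If $\left(\frac{N}{2n}\right)^{t-d}>(2q\Delta)^dM$, then $G$
contains every $(d,\Delta)$-degenerate $q$-colorable graph $H$ with $n$
vertices.
\end{lemma}

\begin{proof}
Put $\lambda=q\Delta/n$, and note that $\lambda N\ge1$. Starting with the
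longest lists, give each $i$-list $S$ the weight
$$w_i(S)=\left(\frac{2n}{|C_i(S)|}\right)^t+\lambda\sum_x w_i(Sx),$$
where the sum is over all $i$-lists $Sx$ obtained by appending a vertex
$x$ to $S$. Call $S$ {\it good} for $i$ if $w_i(S)<1$. In that case
$|C_i(S)|>2n$, and fewer than $1/\lambda$ of the lists $Sx$ are not good
for $i$. The empty list is good for every $i$, since unfolding the
recursion and using (\ref{moment}) gives
$$w_i(\emptyset)=\sum_S\lambda^{|S|}\left(\frac{2n}{|C_i(S)|}\right)^t
\le(\lambda N)^d\left(\frac{2n}{N}\right)^tM
=(2q\Delta)^d\left(\frac{2n}{N}\right)^{t-d}M<1.$$

We build $f$ so that $S_v$ stays good for $\chi(v)$ for every unmapped
$v$. Let $u$ be the next vertex to be mapped. Its list is good, so it has
more than $2n$ candidates. Setting $f(u)=x$ appends $x$ to the lists of
the later neighbors $v$ of $u$ and changes no other list. By
$(d,\Delta)$-degeneracy these neighbors give at most $q\Delta$ different
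pairs $(\chi(v),S_v)$, so at most $q\Delta/\lambda=n$ candidates would
spoil a good list. Fewer than $n$ candidates have been used already.
Choosing any other candidate keeps $f$ injective and all the lists good.
\end{proof}

To prove Theorem \ref{general}, let
$N=\lfloor 2^{5q^2t}\Delta^{2d/t}n\rfloor\ge4^{qt}$ and apply Lemma
\ref{host} to a red-blue coloring of $K_N$. As $t-d\ge t/2\ge d$, we have
$$\left((2q\Delta)^d\,4^{q^2t^2}\right)^{1/(t-d)}
\le 2q\,\Delta^{2d/t}\,2^{4q^2t}<\frac{N}{2n}.$$
Lemma \ref{greedy} now gives a monochromatic copy of $H$. This proves
Theorem \ref{general}, and with it Theorem \ref{main}.

\section{A linear bound for Ramsey numbers}\label{seclinear}

The parameter $\Delta$ entered above because we insisted that every
vertex have more than $2n$ candidates. We now choose the images at random
and allow some candidate sets to be small. It turns out to be enough that
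the reciprocals of their sizes have a small sum, for then no candidate
set, however small, is likely to fill up.

The rule for choosing an image below, and the idea of comparing the
process with a uniformly random map by means of higher moments, are due
to Lee \cite{Lee}. The new point is the argument for injectivity, which
replaces his decomposition into layers. It is a standard exponential
moment estimate, in the spirit of the random greedy proof of the blow-up
lemma \cite{KoSaSz}.

\begin{lemma}\label{random}
Let $G$ be an $N$-vertex graph with vertex subsets $V_1,\ldots,V_q$ whose
candidate sets are nonempty and satisfy (\ref{moment}) with $t=2d$ and
$M=K^d$, where $K\ge1$. If $N\ge200d^2Kn$, then $G$ contains every
$d$-degenerate $q$-colorable graph $H$ with $n$ vertices.
\end{lemma}

\begin{proof}
Build $f$ as described before Lemma \ref{greedy}. When the turn of $v$
comes, let $A_v$ be the set of unused vertices of $C_{\chi(v)}(S_v)$ if
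these form at least half of that set, and let $A_v=C_{\chi(v)}(S_v)$
otherwise. Choose $f(v)\in A_v$ uniformly at random. It suffices to show
that with positive probability the final image of $f$ covers less than
half of every candidate set, since then the second case never occurred
and $f$ is injective.

Put $X_v=N/|A_v|$. This number is determined by the choices made before
$v$, and given these choices, $f(v)$ equals any particular vertex with
probability at most $X_v/N$. Also $1\le X_v\le2N/|C_{\chi(v)}(S_v)|$. We
will twice use the following fact, which is immediate by successive
conditioning.
\begin{itemize}
\item[$(*)$] Suppose that each $\xi_v\ge0$ is determined by the choices
up to and including $f(v)$, and has conditional expectation at most $1$
given the choices before $v$. Then $\E\left[\prod_v\xi_v\right]\le1$.
\end{itemize}

We first show, by induction along the ordering, that
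\begin{equation}\label{typical}
\E[X_v^d]\le(4K)^d\quad\textrm{for every vertex $v$ of $H$.}
\end{equation}
Let $u_1,\ldots,u_\ell$ be the earlier neighbors of $v$, in order, and
let $P=X_{u_1}\cdots X_{u_\ell}$. For a fixed $\chi(v)$-list
$S=(x_1,\ldots,x_\ell)$, apply $(*)$ with
$\xi_{u_j}=(N/X_{u_j}){\bf 1}_{f(u_j)=x_j}$ and all other factors equal
to $1$. This gives $\E[{\bf 1}_{S_v=S}/P]\le N^{-\ell}$. Summing over
these lists and using (\ref{moment}), we get
$$\E\left[X_v^{2d}/P\right]\le\sum_{S}N^{-\ell}
\left(\frac{2N}{|C_{\chi(v)}(S)|}\right)^{2d}\le(4K)^d.$$
We also have $\E[P]\le(4K)^d$. Indeed, $P=1$ if $\ell=0$. Otherwise
$P\le\frac1\ell\sum_jX_{u_j}^{\ell}\le\frac1\ell\sum_jX_{u_j}^d$ by the
AM-GM inequality, and the induction hypothesis applies. Since
$X_v^d\le\frac12\left(X_v^{2d}/P+P\right)$, inequality (\ref{typical})
follows.

Let $Z=\sum_vX_v/N$. By (\ref{typical}) and convexity,
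$\E[Z]\le4Kn/N\le1/50$. Hence, by Markov's inequality, $Z>1/4$ has
probability less than $1/4$.

Now fix a nonempty set $C\subset V(G)$, and let $Y$ be the number of
vertices $v$ with $f(v)\in C$. Given the choices before $v$, the
expectation of $1+{\bf 1}_{f(v)\in C}$ is at most
$1+|C|X_v/N\le e^{|C|X_v/N}$. So $(*)$, applied with
$\xi_v=(1+{\bf 1}_{f(v)\in C})e^{-|C|X_v/N}$, gives
$\E[2^Ye^{-|C|Z}]\le1$. By Markov's inequality,
$$\mathbb{P}\big[\,Y\ge|C|/2\textrm{ and }Z\le1/4\,\big]
\le 2^{-|C|/2}e^{|C|/4}\le e^{-|C|/12}
\le\left(\frac{12d}{|C|}\right)^{2d},$$
where the last step uses $e^z\ge2z$ with $z=|C|/(24d)$. As lists have
length at most $d$, (\ref{moment}) implies that
$\sum_{i,S}|C_i(S)|^{-2d}\le(K/N)^d$. The above probabilities, summed
over all candidate sets $C$, therefore total at most
$(144d^2K/N)^d<3/4$. So with positive probability $Z\le1/4$ and the image
of $f$ covers less than half of every candidate set, as required.
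\end{proof}

To deduce Theorem \ref{linear}, take $N=2^{10q^2d}n$. Lemma \ref{host}
with $t=2d$ gives (\ref{moment}) with $M=K^d$, where $K=2^{8q^2d}$. Since
$200d^2\le2^{8d}\le2^{2q^2d}$, Lemma \ref{random} applies.

\section{Concluding Remarks}

The exponent in Theorem \ref{linear} is quadratic in $q$. The pigeonhole
step which Chen and Lin \cite{ChLi} use to select the order of the clique
makes it linear. Let $t=2d$ and $N=2^{40qd}n$, and write $p_sN^{st}$ for
the number of ordered $st$-cliques in $G$. By the count at the start of
the proof of Lemma \ref{host}, we can choose the color so that
$p_{2q}\ge4^{-4q^2t^2}$. As $p_q\le1$, some $s$ with $q<s\le2q$ satisfies
$p_{s-1}/p_s\le4^{4qt^2}$. Repeat the double counting with cliques of $s$
blocks, keeping only $V_1,\ldots,V_q$, and note that the blocks other
than $T_i$ can be chosen in at most $p_{s-1}N^{(s-1)t}$ ways. The left
side of (\ref{moment}) then has average at most
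$q(d+1)p_{s-1}/p_s\le2^{36qd^2}$. Lemma \ref{random} with $K=2^{36qd}$
now gives
$$r(H)\le2^{40qd}\,n$$
for every $d$-degenerate $q$-colorable graph $H$ with $n$ vertices. This
recovers the main theorem of \cite{ChLi}.

For $q=d+1$ the last bound is $2^{O(d^2)}n$, whereas Sudakov \cite{Su}
suggested that $2^{O(d)}n$ should hold. Our argument spends a block of
$2d$ clique vertices on each color class of $H$. For graphs of maximum
degree $d$, Dragani\'c and Sudakov \cite{DrSu} need only cliques of order
$4d$. It would be interesting to know whether cliques of order $O(d)$ are
also enough for $d$-degenerate graphs.

\end{document}
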